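# Short proofs of the Kazaras–Ruberman–Saveliev theorems on positive scalar curvature bordism

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kazaras, Ruberman and Saveliev proved that the periodic $\tilde\xi$-invariant is an invariant of positive scalar curvature bordism in dimensions 4 and 6. They deduced that certain groups $\Omega_n^{\mathrm{spin},+}(S^1\times BG)$ are infinite. We give short, independent proofs of both theorems in all even dimensions. Infiniteness follows from the classical Atiyah–Patodi–Singer theorem on the product of a bordism with a long circle. Bordism invariance follows directly from the definition of $\tilde\xi$ by Duhamel's formula, with no index theorem.

## 1. Introduction

We write *psc* for positive scalar curvature. A *psc bordism* is a compact spin bordism with a psc metric that is a product near the boundary. The group $\Omega_n^{\mathrm{spin},+}(B\Gamma)$ consists of closed psc spin $n$-manifolds with a map to $B\Gamma$, modulo psc bordism over $B\Gamma$.

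**Theorem A.** *Let $n\ge4$ be even, let $G$ be a nontrivial finite group, and put $\Gamma=\mathbb Z\times G$. If $n\equiv2 \pmod 4$, assume that some element of $G$ is not conjugate to its inverse. Then $\Omega_n^{\mathrm{spin},+}(B\Gamma)$ is infinite. Each of its elements is represented by a connected psc manifold $M$ for which $\pi_1M\to\Gamma$ is an isomorphism.*

**Theorem B.** *Let $X_0,X_1$ be closed psc spin manifolds of even dimension $n$, with classes in $H^1(X_i;\mathbb Z)$ and representations $\alpha_i:\pi_1X_i\to U(k)$. Suppose the classes and representations extend over a psc bordism from $X_0$ to $X_1$. Then the periodic $\tilde\xi$-invariants of [MRS] agree:*
$$\tilde\xi_{\alpha_0}(X_0)=\tilde\xi_{\alpha_1}(X_1).$$

The definition of $\tilde\xi$ is recalled in §3.1. The cases $n=4,6$ contain the two main theorems of Kazaras, Ruberman and Saveliev [KRS]. Their hypothesis $r_5(G)>0$ for $n=6$ says that some nonzero virtual character satisfies $\chi(g^{-1})=-\chi(g)$ for all $g$. This is equivalent to our hypothesis; compare [PSZ, Theorem 1.1].

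### Previous results

The odd-dimensional model for Theorem A is due to Botvinnik and Gilkey [BG]. Leichtnam and Piazza [LP] obtained the case $n=6$ using higher eta invariants. See [W] and [XYZ] for related results from higher index theory.

The proof in [KRS] uses the end-periodic index theorem of [MRS], free-boundary minimal hypersurfaces, a conformal gluing theorem, and a barrier construction for the conformal Laplacian on a noncompact manifold. The minimal hypersurfaces cause the restriction on the dimension.

The simplest earlier proof of Theorem A that I know is by Piazza, Schick and Zenobi [PSZ]. It covers all even $n\ge 4$. When $4\mid n$ it also covers infinite groups with torsion, which I do not treat. It uses the Stolz exact sequence, the $K_*(C^*\Gamma)$-valued index for manifolds with boundary, the assembly map, and the Künneth theorem for $C^*$-algebras. It bypasses Theorem B, for which I know no earlier proof other than that of [KRS].

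### What is new

1. The passage from odd to even dimensions in Theorem A is proved in a few lines from the classical index theorem of [APS] (Proposition 1). This replaces all the analysis in [KRS] and all the K-theory in [PSZ].
2. Theorem B is proved from the definition, using only the Lichnerowicz formula and basic heat kernel estimates. The proof works in every even dimension, and the cohomology classes need not be primitive.

Sections 2 and 3 can be read independently. No result of [KRS] or [PSZ] is used.

## 2. Proof of Theorem A

For a closed odd-dimensional spin manifold $Y$, let $\eta(Y;F)$ be the eta invariant of the Dirac operator twisted by $F$. Given a map $Y\to BG$ and a representation $\alpha:G\to U(k)$, let $E_\alpha$ be the associated flat bundle and put
$$\rho_\alpha(Y)=\eta(Y;E_\alpha)-\eta(Y;\mathbb C^k).$$

We use three classical facts.

**(F1)** [APS, I and II] Let $V$ be a compact even-dimensional spin manifold and $F$ a Hermitian bundle with connection, all of product form near $\partial V$. Suppose the term $\mathrm{scal}/4+\mathcal R^F$ in the Lichnerowicz formula is positive. Then the index and the boundary kernel vanish, so
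$$\eta(\partial V;F)=2\int_V\hat A(V)\operatorname{ch}(F).$$

**(F2)** [APS, III, §2] Along a smooth path of invertible self-adjoint elliptic differential operators, the derivative of $\eta$ is the integral of a density determined locally by the coefficients.

**(F3)** Let $A$ be a twisted Dirac operator on a closed even-dimensional manifold, with grading $\gamma$, and let $\lambda\neq0$ be real. Then the eta function of $A+\lambda\gamma$ is $\operatorname{ind}(A^+)\operatorname{sgn}(\lambda)|\lambda|^{-s}$.

To see (F3), note that on each eigenspace of $A^2$ with nonzero eigenvalue, $A+\lambda\gamma$ has scalar square and trace zero. So only $\ker A$ contributes.

### 2.1. The main step

Write $S^1=\mathbb R/\mathbb Z$. The following argument borrows Lusztig's line bundle [L] and the Gromov–Lawson device of twisting by an almost flat bundle [GL1].

**Proposition 1.** *Let $Y\to BG$ be a closed odd-dimensional psc spin manifold with $\rho_\alpha(Y)\neq0$. Then $[S^1\times Y]$ has infinite order in $\Omega_*^{\mathrm{spin},+}(S^1\times BG)$.*

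*Proof.* Suppose that $W$ is a psc null-bordism of $q\ge1$ copies of $S^1\times Y$. It carries the flat bundle $E_\alpha$ and a map $f:W\to S^1$. We may take $f$ smooth and independent of the collar coordinate near $\partial W$.

Give $V=W\times S^1$ the metric $g_W+L^2du^2$. Let $\mathcal P$ be the pullback under $f\times\mathrm{id}:V\to T^2$ of a degree one line bundle with constant curvature. The curvature of $\mathcal P$ is $-2\pi i\,df\wedge du$, which has norm $O(1/L)$. The scalar curvature of $V$ is positive and independent of $L$.

For large $L$, then, (F1) applies to both $\mathcal P\otimes E_\alpha$ and $\mathcal P\otimes\mathbb C^k$. These bundles have the same Chern character form, so
$$\eta(\partial V;\mathcal P\otimes E_\alpha)-\eta(\partial V;\mathcal P\otimes\mathbb C^k)=0 .$$

Now $\partial V$ consists of $q$ copies of $T^2\times Y$. On each, the twisted Dirac operator is $A\otimes1+\gamma\otimes D_Y$, where $A$ is the Dirac operator of $T^2$ twisted by the degree one bundle. We have $\operatorname{ind}A^+=\pm1$, the sign depending on orientation conventions. Apply (F3) to each eigenvalue of $D_Y$. The displayed difference then equals $\pm q\,\rho_\alpha(Y)\ne0$, a contradiction. ∎

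### 2.2. A manifold with nonzero rho invariant

Suitable manifolds $Y$ are known from [BG], and both [KRS] and [PSZ] quote such examples. For completeness, here is one construction that covers every case.

**Lemma 2.** *For $n=2\ell$ and $G$ as in Theorem A, there are a closed psc spin manifold $Y^{n-1}\to BG$ and a representation $\alpha$ with $\rho_\alpha(Y)\ne0$.*

*Proof.* Choose $g\neq1$ in $G$, not conjugate to $g^{-1}$ if $\ell$ is odd. Let $p$ be its order.

Let $\Lambda=\mathcal O(1)\boxtimes\dots\boxtimes\mathcal O(1)$ over $(S^2)^{\ell-1}$. The Dirac operator $A_j$ of $(S^2)^{\ell-1}$ twisted by $\Lambda^j$ has index $j^{\ell-1}$. Let $N$ be the unit circle bundle of $\Lambda$, with the pulled-back spin structure and a connection metric whose fibres have length $2\pi\varepsilon$. For small $\varepsilon$ it is psc, by O'Neill's formula. Put $Y=N/\mathbb Z_p$, and map it to $BG$ by sending a generator of $\mathbb Z_p$ to $g$.

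In Fourier series along the fibres, the Dirac operator of $N$ takes the form [AB, §4]
$$D'+\varepsilon Z,\qquad D'=\bigoplus_{j\in\mathbb Z}\,(A_j+\varepsilon^{-1}j\gamma).$$
Here $Z$ is a circle-invariant bundle endomorphism, bounded independently of $\varepsilon$, and we orient $N$ so that the sign is as shown.

We have $D'^2=\bigoplus(A_j^2+\varepsilon^{-2}j^2)$, and $A_0$ is invertible. So for small $\varepsilon$ the operators $D'+\tau\varepsilon Z$, $0\le\tau\le1$, are invertible. The same holds for their twists on $Y$, which act on $\mathbb Z_p$-equivariant $\mathbb C^k$-valued spinors on $N$. Since $E_\alpha$ and $\mathbb C^k$ are locally isomorphic, (F2) lets us compute $\rho_\alpha(Y)$ using $D'$.

An eigenline of $\alpha(g)$ with eigenvalue $e^{2\pi ix}$, $0\le x<1$, selects the modes $j\equiv px \pmod p$, for the appropriate choice of generator $e^{\pm2\pi i/p}$. By (F3), its contribution to $\eta$ is
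$$\sum_{0\ne j\equiv px}j^{\ell-1}\operatorname{sgn}(j)|j|^{-s}\,\Big|_{s=0}=-\frac{2p^{\ell-1}}{\ell}B_\ell(x)=C\sum_{\nu\neq0}\frac{e^{2\pi i\nu x}}{\nu^{\ell}},$$
where $C=2(\ell-1)!\,p^{\ell-1}(2\pi i)^{-\ell}$. We used the Hurwitz value $\zeta(1-\ell,x)=-B_\ell(x)/\ell$, the symmetry $B_\ell(1-x)=(-1)^\ell B_\ell(x)$, and the Fourier series of the Bernoulli polynomial $B_\ell$. Summing over eigenlines gives
$$\rho_\alpha(Y)=C\sum_{\nu\ne0}\frac{\chi(g^\nu)-\chi(1)}{\nu^\ell},\qquad \chi=\operatorname{tr}\alpha .$$

Characters span the class functions, so it suffices to find one class function $\chi$ for which this sum is nonzero. Take the indicator function of the conjugacy class of $g$. The term $\nu=1$ equals $1$. If $\ell$ is even, all terms are nonnegative. If $\ell$ is odd, the term $\nu=-1$ vanishes, so the sum is at least $1-\sum_{\nu\ge2}\nu^{-3}>0$. ∎

### 2.3. Conclusion

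Proposition 1 and Lemma 2 show that $\Omega_n^{\mathrm{spin},+}(B\Gamma)$ is infinite.

The representatives come from the usual surgery argument. By [GL2] and [Ga], a psc metric extends to a psc bordism over the trace of any surgery of codimension at least 3.

Given a representative $M$, attach 1-handles to make it connected and to make $\pi_1M\to\Gamma$ surjective. Since $\Gamma$ is finitely presented, the kernel is normally generated by finitely many disjoint embedded circles. Attach 2-handles along them, using the framings over which the spin structure extends. The map to $B\Gamma$ extends too, because the circles are null-homotopic there.

These surgeries have codimension at least $n-1\ge3$, so they preserve the psc bordism class. The resulting manifold has fundamental group mapping isomorphically to $\Gamma$. This proves Theorem A. ∎

**Remark.** The comments in [KRS] about fixing the underlying manifold also follow, by standard bordism arguments. Let $d$ be the order of $[Y]$ in the finite group $\Omega^{\mathrm{spin}}_{n-1}(BG)$. The distinct classes $(1+jd)[S^1\times Y]$ have the same image in $\Omega_n^{\mathrm{spin}}(B\Gamma)$. For $n\ge6$, the Gromov–Lawson bordism argument therefore realizes all of them on one manifold. For $n=4$, the representatives above become diffeomorphic after adding copies of $S^2\times S^2$ [K]. Adding such a copy is a surgery on a trivial circle, so any finite number of the classes are realized on one manifold.

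## 3. Proof of Theorem B

### 3.1. The invariant

Suppose a Riemannian spin manifold carries a smooth map $f$ to $S^1$ and a flat Hermitian bundle $E$ of rank $k$. Let $b=-i\,df\cdot$, where the dot is Clifford multiplication, and consider the self-adjoint operators
$$D_\theta=D_E+\theta b,\qquad 0\le\theta\le2\pi .$$
Each is the Dirac operator of a flat unitary connection. Therefore
$$D_\theta^2\ge\tfrac14\inf\mathrm{scal},\qquad D_{2\pi}=e^{2\pi if}D_0\,e^{-2\pi if}.\tag{1}$$
We usually omit the subscript $\theta$.

On a closed even-dimensional psc manifold $X$, with $f$ representing the given cohomology class, we write $A$ for this family and $\gamma$ for the grading. With $z=e^{i\theta}$, the definition in [MRS] and [KRS, §2] reads
$$\tilde\xi_E(X)=\frac12\int_0^\infty\big(e_E(t)-e_{\mathbb C^k}(t)\big)\,dt,\qquad e_E(t)=\frac1\pi\int_0^{2\pi}\operatorname{Tr}\big(df\cdot A^+e^{-tA^-A^+}\big)\,d\theta .$$

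The trace here equals $\frac i2\operatorname{Tr}((1+\gamma)bAe^{-tA^2})$. The part without $\gamma$ is a multiple of $\partial_\theta\operatorname{Tr}e^{-tA^2}$, so it integrates to zero by (1). Putting $\sigma=i\gamma$, we get
$$e_E(t)=\frac1{2\pi}\int_0^{2\pi}\operatorname{Tr}\big(\sigma bAe^{-tA^2}\big)\,d\theta.\tag{2}$$
Thus $\tilde\xi$ is additive under disjoint union and changes sign with the orientation.

In Theorem B, any maps $X_i\to S^1$ representing the given classes extend over the bordism, because $S^1=K(\mathbb Z,1)$. So it suffices to prove the following.

**Proposition 3.** *If $X=\partial W$ for a psc bordism $W$ over which $f$ and $E$ extend, then $\tilde\xi_E(X)=0$.*

We will write down an antiderivative of $e_E-e_{\mathbb C^k}$ that vanishes at $t=0$ and at $t=\infty$.

The antiderivative is suggested by Getzler's formula for spectral flow [Ge]. The commutator calculation is the trace-defect idea of Melrose [M], also used in [MRS]. Conceptually, (2) is the integral over a circle of the degree one part of a Bismut–Cheeger eta form, and the argument is an elementary case of the family index theory of [MP]. We use none of these results.

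### 3.2. Standard heat kernel bounds

Let $M$ be a psc spin $m$-manifold that is closed, or has cylindrical ends on which $f$ and $E$ are translation invariant. For $j=0,1,2$, let $K^j_t(x,y)$ be the kernel of $D^je^{-tD^2}$. We recall the proof of the following bounds by the method of [CGT].

**Lemma 4.** *There are $C,c>0$ such that the following hold for all $\theta$ and all $t>0$.*

*(a) $|K^j_t(x,y)|\le Ct^{-(m+j)/2}\,e^{-ct-c\,d(x,y)^2/t}$.*

*(b) Let $M'$ be a second such manifold, on which the constants may also depend. Suppose the ball $B(x,\delta)\subset M$ is identified with a ball in $M'$, together with its metric, bundle and operator. Then for $y\in B(x,\delta)$,*
$$|K^j_t(x,y)-K'^{\,j}_t(x,y)|\le Ct^{-(m+j)/2}\,e^{-ct-c\delta^2/t}.$$

*Proof.* The elliptic estimate $\|\psi\|_\infty\le C\|(1+D^2)^{m/2}\psi\|_{L^2}$ holds uniformly in $\theta$, and uniformly when the metric is scaled up. Apply it in both variables, scaling the metric by $1/t$ if $t\le1$. For every Schwartz function $\phi$ this gives
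$$|\phi(\sqrt tD)(x,y)|\le C(1+t^{-m/2})\sup_{\lambda\in\operatorname{spec}\sqrt tD}(1+\lambda^2)^m|\phi(\lambda)| .$$
Take $\phi(\lambda)=\lambda^je^{-\lambda^2}$, so that $K_t^j$ is the kernel of $t^{-j/2}\phi(\sqrt tD)$. By (1), the supremum is $O(e^{-\kappa t})$ for some $\kappa>0$.

Next, $\hat\phi(s)$ is a polynomial times $e^{-s^2/4}$. So for each $a\ge0$ we can write $\phi=\phi_1+\phi_2$ with
$$\operatorname{supp}\hat\phi_1\subset(-a,a),\qquad \sup(1+\lambda^2)^m|\phi_2|\le Ce^{-a^2/5}.$$
By finite propagation speed, $\phi_1(\sqrt tD)(x,\cdot)$ is supported in $B(x,a\sqrt t)$ and depends only on the data there. Take $a=d(x,y)/\sqrt t$ in (a) and $a=\delta/\sqrt t$ in (b). Then only $\phi_2$ contributes, so we may replace $e^{-\kappa t}$ by $e^{-a^2/5}$. The geometric mean of the two bounds proves the lemma. ∎

Since $E$ is trivial on small balls, part (b) shows that the integral defining $\tilde\xi_E(X)$ converges absolutely.

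### 3.3. Proof of Proposition 3

Let $M=W\cup(X\times[0,\infty))$, of dimension $m=n+1$, with all data translation invariant on the end. Let $r$ be the coordinate on the end, extended by $0$ over $W$. Put
$$H_t=e^{-tD^2},\qquad T_R(P)=\int_{r\le R}\operatorname{tr}P(x,x)\,dx .$$

On the full cylinder $X\times\mathbb R$ the operator is $A+\sigma\partial_r$, and $\sigma$ anticommutes with $A$ and $b$. (The opposite Clifford convention replaces $\sigma$ by $-\sigma$, which does not affect the conclusion.) The heat kernel of the cylinder is
$$h_t(u)\,e^{-tA^2},\qquad h_t(u)=(4\pi t)^{-1/2}e^{-u^2/4t},\quad u=r(x)-r(y).\tag{3}$$

Define
$$\Phi_R(t)=\sqrt{t/\pi}\int_0^{2\pi}T_R(bH_t)\,d\theta,\qquad \Phi_E(t)=\lim_{R\to\infty}\Phi_R(t).$$

**Step 1: the limits of $\Phi$.** On the cylinder, $\operatorname{tr}(bH_t)(x,x)=0$, because $b$ reverses the grading and (3) preserves it. Apply Lemma 4(b) on the end with $\delta=r(x)$, and Lemma 4(a) on $W$. This gives
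$$|\operatorname{tr}(bH_t)(x,x)|\le Ct^{-m/2}e^{-ct-c\,r(x)^2/t}\quad\text{on }M .$$
Hence $\Phi_E(t)$ exists and tends to $0$ as $t\to\infty$.

Let $\delta_0>0$ be smaller than the injectivity radius of $M$. Then $E$ is trivial on balls of radius $\delta_0$. By Lemma 4(b) and the last bound, the integrands for $E$ and for $\mathbb C^k$ differ by at most $Ct^{-m/2}e^{-c\max(\delta_0,r)^2/t}$. Therefore
$$\Phi_E(t)-\Phi_{\mathbb C^k}(t)\longrightarrow0\quad\text{as }t\to0\text{ and as }t\to\infty.\tag{4}$$

**Step 2: the derivative is a trace of commutators.** Duhamel's formula gives
$$\partial_\theta(DH_t)=bH_t-\int_0^tDH_s(Db+bD)H_{t-s}\,ds .$$
Rearranging,
$$bH_t-2t\,bD^2H_t=\partial_\theta(DH_t)+\int_0^t\Big([D^2H_s,\,bH_{t-s}]+[DH_s,\,bDH_{t-s}]\Big)ds .$$
One of $s$ and $t-s$ is at least $t/2$. So the integrands are bounded between any two Sobolev spaces, uniformly in $s$, and the identity holds for smooth kernels.

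Apply $T_R$ and integrate over $\theta$. The left side becomes $2\sqrt{\pi t}\,\Phi_R'(t)$. The $\partial_\theta$ term drops out by (1), since conjugation by $e^{2\pi if}$ does not change a kernel on the diagonal. Thus
$$2\sqrt{\pi t}\;\Phi_R'(t)=\int_0^{2\pi}\!\!\int_0^t\Big(T_R[D^2H_s,\,bH_{t-s}]+T_R[DH_s,\,bDH_{t-s}]\Big)ds\,d\theta.\tag{5}$$

**Step 3: passing to the cylinder.** Let $[P,Q]$ be either commutator in (5), and let $\mathbf 1_R$ be the indicator function of $\{r\le R\}$. By Fubini's theorem,
$$T_R[P,Q]=\iint\big(\mathbf 1_R(x)-\mathbf 1_R(y)\big)\operatorname{tr}\big(P(x,y)Q(y,x)\big)\,dx\,dy.\tag{6}$$

We first bound (6) uniformly for $R\ge1$ and $t$ in a compact subinterval of $(0,\infty)$. Where the integrand is nonzero, $d(x,y)\ge|r(x)-R|$. If $s\le t/2$, the kernel of $Q$ is bounded, and Lemma 4(a) gives
$$|T_R[P,Q]|\le Cs^{-1-m/2}\int_Me^{-c(r(x)-R)^2/2s}\int_Me^{-c\,d(x,y)^2/2s}\,dy\,dx\le Cs^{-1/2}.$$
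If $s\ge t/2$, exchanging the roles of $P$ and $Q$ gives the bound $C(t-s)^{-1/2}$. Both bounds are integrable in $s$, so we may let $R\to\infty$ under the integrals in (5).

Now fix $s$, $t$ and $\theta$. By Lemma 4(a), the integrand of (6) is dominated by
$$C\,|\mathbf 1_R(x)-\mathbf 1_R(y)|\,e^{-c'(r(x)-r(y))^2}.$$
Hence pairs with $x$ or $y$ in $W$ contribute $o(1)$. For the other pairs, use $r-R$ as the coordinate. The majorant is then independent of $R$ and integrable on $(X\times\mathbb R)^2$. By Lemma 4(b), the kernels converge pointwise to those of the cylinder.

Write the cylinder kernels as families $P(u),Q(u)$ of smoothing operators on $X$. Since $\int_{\mathbb R}(\mathbf 1_R(r+u)-\mathbf 1_R(r))\,dr=-u$, dominated convergence gives
$$\lim_{R\to\infty}T_R[P,Q]=-\int_{\mathbb R}u\,\operatorname{Tr}\big(Q(-u)P(u)\big)\,du.\tag{7}$$

**Step 4: evaluation.** For the first commutator, (3) shows that $P(u)$ and $Q(u)$ are even in $u$. So (7) vanishes.

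For the second,
$$Q(-u)P(u)=b\,(Ah_{t-s}-\sigma h_{t-s}')(Ah_s+\sigma h_s')\,e^{-tA^2}.$$
The part that is odd in $u$ is $(h_sh_{t-s})'\,\sigma bAe^{-tA^2}$. Moreover
$$-\int u\,(h_sh_{t-s})'\,du=\int h_sh_{t-s}\,du=(4\pi t)^{-1/2}.$$
So (7) equals $(4\pi t)^{-1/2}\operatorname{Tr}(\sigma bAe^{-tA^2})$, independently of $s$.

Insert this in (5) and compare with (2). We find that $\Phi_R'(t)\to\frac12e_E(t)$, boundedly on compact subintervals of $(0,\infty)$. Hence
$$\frac12\int_{t_0}^{t_1}e_E(t)\,dt=\Phi_E(t_1)-\Phi_E(t_0).$$
Subtract the same identity for $\mathbb C^k$, and let $t_0\to0$ and $t_1\to\infty$. By (4), $\tilde\xi_E(X)=0$. This proves Proposition 3 and Theorem B. ∎
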